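# Dynamical covering sets beyond mixing, Markov partitions and small radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set of points that lie in infinitely many of the balls $B(T^nx,r_n)$, where $x$ is typical for an invariant measure. For small radii, we determine its Hausdorff dimension for every ergodic measure of positive entropy of a piecewise monotone interval map with regular derivative, with no mixing assumption. For Gibbs measures of non-Markov piecewise expanding maps, we give the dimension in the whole range of exponents and prove the large intersection property. For rapidly mixing systems with an arbitrary measure, we show that the dimension equals the one obtained with independent centres, even after intersection with any given analytic set.

## 1. Introduction

Let $r=(r_n)$ be positive numbers tending to $0$, and let $X=(X_n)$ be a sequence in $\mathbb R^d$. Balls are open, and $\dim$ denotes Hausdorff dimension. Put
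$$U_N=\bigcup_{n\ge N}B(X_n,r_n),\qquad E(X,r)=\bigcap_{N\ge1}U_N,\qquad s(r)=\inf\Big\{s>0:\sum_n r_n^s<\infty\Big\}.$$
The obvious covers give $\dim E(X,r)\le s(r)$. When $X_n=T^nx$, we write $E(x,r)$ and choose $x$ according to a $T$-invariant probability measure $\mu$. We denote the lower local dimension of $\mu$ by $\underline d_\mu$, and put $\overline{\dim}\,\mu=\operatorname{ess\,sup}\underline d_\mu$.

### Previous results

Persson and Rams [PR] consider piecewise expanding interval maps with a Gibbs measure. They assume summable decay of correlations, and that $\mu(I)\le c_s|I|^s$ for all intervals $I$ and all $s<s_0$. They prove that $\dim E(x,(n^{-\alpha}))=1/\alpha$ when $1/\alpha<s_0$, and give a lower bound for other decreasing radii. They obtain the large intersection property for absolutely continuous measures and, in the same restricted range, for Markov maps.

The strongest related results known to us are the following.

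* Fan, Schmeling and Troubetzkoy [FST] and Liao and Seuret [LS] find the dimension for $r_n=n^{-\alpha}$ and all $\alpha>0$, for Gibbs measures of expanding **Markov** maps.
* Daviaud [D1], improving on Persson [P], proves that $\dim E(x,r)=s(r)$ for non-increasing $r$ with $s(r)\le\overline{\dim}\,\mu$, if $\mu$ is exact dimensional and mixing is **summable**. For general $\mu$ and $r_n=n^{-\alpha}$, he proves this under **superpolynomial** mixing. The formula can fail under slow polynomial mixing [D2].
* For $1/\alpha>\overline{\dim}\,\mu$ and summable mixing, [D1] gives bounds in terms of fine and coarse multifractal spectra. These agree under additional regularity assumptions on $\mu$.
* For independent centres and $r_n=n^{-\alpha}$, the dimension is $1/\alpha$ when $1/\alpha\le\overline{\dim}\,\mu$ [JJMS]. Beyond that range, Järvenpää, Myllyoja and Seuret [JMS] show that the value conjectured in [EP] is in general only a lower bound. Persson conjectured that the dynamical and independent dimensions agree (see the introduction of [D1]), and [D1] confirms this for $1/\alpha\le\overline{\dim}\,\mu$.
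* Intersections with a given set are studied in [HLX], for exponentially mixing systems with an Ahlfors regular measure.

### New results

**Removing mixing.** For a stationary sequence $(X_n)_{n\ge0}$ put
$$N_s(\rho)=\#\{0\le j\le\rho^{-s}:|X_j-X_0|\le\rho\},$$
$$R=\sup\Big\{s\ge0:\ \mathbb P\Big(\lim_{\rho\to0}\frac{\log N_s(\rho)}{\log (1/\rho)}=0\Big)>0\Big\}.$$
If $\tau_\rho$ is the first return time to $B(X_0,\rho)$, then
$$R\ge\operatorname{ess\,sup}\ \liminf_{\rho\to0}\frac{\log\tau_\rho}{\log(1/\rho)}.\tag{1}$$

**Theorem A.** *Let $X$ be a stationary ergodic sequence in $\mathbb R^d$ with marginal law $\mu$, and let $r$ be non-increasing. Assume that either*

*(i) the local dimension of $\mu$ exists $\mu$-almost everywhere, or*

*(ii) $\log r_n/\log n\to-\alpha$ for some $0<\alpha<\infty$.*

*Then almost surely $\min\{s(r),R\}\le\dim E(X,r)\le s(r)$.*

**Corollary A′.** *Let $\mu$ be an ergodic invariant probability measure of $T$, and let $r$ be non-increasing. Then $\dim E(x,r)=s(r)$ for $\mu$-almost every $x$ in each of the following cases.*

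*(a) $T$ is a piecewise monotone interval map with finitely many pieces, and $T'$ has bounded $p$-variation for some $p>0$. The entropy $h_\mu$ is positive, and $s(r)\le h_\mu/\int\log|T'|\,d\mu$.*

*(b) $T$ acts on a subset of $\mathbb R^d$, (i) or (ii) holds, and $s(r)\le\overline{\dim}\,\mu$. For all balls $B$ of some fixed norm,*
$$\mu(B\cap T^{-n}B)\le C\mu(B)^2+p(n)\mu(B),$$
*where $p\ge0$ and $\sum_{n\le L}p(n)=O(L^\varepsilon)$ for every $\varepsilon>0$.*

Part (a) needs no mixing, Gibbs property or uniform expansion. As far as we know, it is new even for the doubling map. Its range cannot be enlarged in general, as the Cantor measure for $x\mapsto3x \bmod 1$ shows. Part (b) contains both of the dimension formulas from [D1] quoted above, and weakens superpolynomial mixing to a condition satisfied by $p(n)=1/n$.

**The complete answer in the setting of Persson and Rams.** Let $T\colon[0,1]\to[0,1]$. Let $\mathcal Z_1$ be a finite family of disjoint open intervals covering all but finitely many points of $[0,1]$. Suppose that on each of them $T$ is $C^1$ with $|T'|\ge\lambda>1$.

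Let $\mathcal Z_n$ be the family of *cylinders of order $n$*, that is, the nonempty sets $\bigcap_{j<n}T^{-j}Z_j$ with $Z_j\in\mathcal Z_1$. Put $\mathcal Z_0=\{(0,1)\}$, and write $S_n$ for Birkhoff sums. We assume the following about a Borel potential $\phi$ and a measure $\mu$.

* **(G1)** The oscillations of $S_n\phi$ and $S_n\log|T'|$ on cylinders of order $n$ are bounded uniformly in $n$.
* **(G2)** $\mu$ is a non-atomic ergodic invariant probability measure, and $\mu=h\nu_\phi$ with $h$ and $1/h$ bounded. Here $\nu_\phi(TA)=\int_Ae^{-\phi}d\nu_\phi$ for Borel sets $A\subset Z\in\mathcal Z_1$.
* **(G3)** For each nonempty open interval $I$, some finite union $I\cup TI\cup\dots\cup T^nI$ contains all but finitely many points of $[0,1]$.

For $Z\in\mathcal Z_n$ put $w(Z)=\sup_Ze^{S_n\phi}$ and $\ell(Z)=\sup_Z|(T^n)'|^{-1}$. For $q\in[0,1]$, let $\beta(q)$ be the unique zero $t\ge0$ of the pressure
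$$P(q,t)=\lim_{n\to\infty}\frac1n\log\sum_{Z\in\mathcal Z_n}w(Z)^q\ell(Z)^t.$$

For $F\subset[0,1]$, we write $F\in\mathcal G^t$ if $F\cup(\mathbb R\setminus[0,1])$ belongs to Falconer's class [F] of sets with large intersections of index $t$.

**Theorem B.** *Assume (G1)–(G3), and let $r$ be non-increasing with $0<s(r)<\infty$. Then for $\mu$-almost every $x$,*
$$\dim E(x,r)=\Delta:=\min_{0\le q\le1}\big(q\,s(r)+\beta(q)\big)\qquad\text{and}\qquad E(x,r)\in\mathcal G^\Delta.$$

Assumptions 3–6 of [PR], together with full support of $\mu$, imply (G1)–(G3) after subtracting the pressure from $\phi$. Only (G3) needs comment. For $A=[0,1]\setminus T^nI$, their decay of correlations gives $\mu(I)\mu(A)\le3p(n)\mu(A)$. So for large $n$ the set $A$, a finite union of intervals and points, is null and hence finite. Full support is used implicitly in [PR, Lemma 5], and it is necessary for large intersections.

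Thus Theorem B removes from [PR, Theorems 2 and 3] the restriction on $\alpha$, the Markov assumption and the decay of correlations. It also replaces their lower bound for general radii by the exact value.

**Comparison with independent centres.** Let $\mu$ be any Borel probability measure on $[0,1]^d$, and let $Y=(Y_n)$ be independent with law $\mu$. For an analytic set $A\subset[0,1]^d$, the number $\dim(A\cap E(Y,r))$ is almost surely a constant, which we call $D(A)$.

**Theorem C.** *Let $X$ be any random sequence in which each $X_n$ has law $\mu$, and let $A\subset[0,1]^d$ be analytic.*

*(a) Almost surely $\dim(A\cap E(X,r))\le D(A)$.*

*(b) Let $d=1$ and $b>1$. Suppose that for all $n,j\ge1$, all $f\in L^1(\mu)$ and all $g$ of bounded variation,*
$$|\operatorname{Cov}(g(X_n),f(X_{n+j}))|\le Cj^{-b}\|f\|_{L^1(\mu)}\big(\|g\|_{L^1(\mu)}+\operatorname{var}g\big).$$
*Then almost surely $\dim(A\cap E(X,r))\ge D(A)-1/b$. In particular, under superpolynomial decay the dimension equals $D(A)$, for every sequence $r_n\to0$.*

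*(c) Let $d$ be arbitrary. Suppose that for every $b$, all $n,j\ge1$ and all Lipschitz $f,g$,*
$$|\operatorname{Cov}(g(X_n),f(X_{n+j}))|\le C_bj^{-b}\|f\|_{\rm Lip}\|g\|_{\rm Lip}.$$
*Let $r$ be non-increasing, with $r_{Mn}\le r_n/2$ for some integer $M$ and all $n$. Then almost surely $\dim(A\cap E(X,r))=D(A)$.*

Part (c) applies to $r_n=n^{-\alpha}$ for every $\alpha>0$. It therefore gives the equality conjectured by Persson in the full range of $\alpha$, with no regularity assumption on $\mu$. We do not know whether the loss $1/b$ in (b) is sharp.

**Notation.** The letters $C,c$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors. We write
$$I_t(\sigma,\sigma')=\iint|y-z|^{-t}d\sigma(y)\,d\sigma'(z),\qquad I_t(\sigma)=I_t(\sigma,\sigma),$$
and $\Lambda_k=\{n:2^{-k}\le r_n<2^{1-k}\}$ for $k\ge1$.

## 2. Proof of Theorem A

The following lemma is a variant of the Frostman-type lemmas in [PRe, EP].

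**Lemma 1.** *Let $\nu\ne0$ be a finite measure with compact support, and let $U_1,U_2,\dots$ be open sets. Suppose that for each $N$ there are finite measures $\nu_j\ll\nu$, carried by $U_N$, with $\nu_j\to\nu$ weakly and $\sup_jI_t(\nu_j)<\infty$. Then $\dim\bigcap_NU_N\ge t$.*

*Proof.* By lower semicontinuity, $I_t(\nu)<\infty$. Fix $0<a<t$ and $M>I_a(\nu/\nu(\mathbb R^d))$. Let $\mathcal P$ be the set of probability measures $\sigma\ll\nu$ with $I_a(\sigma)<M$. Its weak closure $\overline{\mathcal P}$ is a nonempty compact metrizable space, on which $I_a\le M$.

The measures $f\nu\in\mathcal P$ with $f\ge0$ continuous are dense in $\overline{\mathcal P}$. Indeed, truncate a given density, approximate the truncation boundedly and almost everywhere by continuous functions, and normalize. The energies converge by monotone and dominated convergence.

Fix such an $f$ and fix $N$. Then $f\nu_j\to f\nu$ weakly. Also $I_a(f\nu_j)\to I_a(f\nu)$, because replacing the kernel by the continuous kernel $\min\{|y-z|^{-a},\delta^{-a}\}$ changes these energies by at most $\|f\|_\infty^2\delta^{t-a}\sup_jI_t(\nu_j)$. So for large $j$ the normalization of $f\nu_j$ lies in $\mathcal P$, and it is carried by $U_N$.

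It follows that the open sets $\{\sigma\in\overline{\mathcal P}:\sigma(U_N)>1-1/l\}$, for $N,l\ge1$, are dense. By Baire's theorem some $\sigma$ lies in all of them. It is carried by $\bigcap_NU_N$ and has finite $a$-energy. Hence $\dim\bigcap_NU_N\ge a$. ∎

We now prove Theorem A. Passing to the two-sided extension, we may assume that $X_n=X_0\circ\theta^n$ for $n\in\mathbb Z$, where $\theta$ is an invertible ergodic transformation of $(\Omega,\mathbb P)$. Fix
$$0<t<s<\min\{s(r),R\},\qquad 0<2\varepsilon<s-t.$$
It suffices to prove that $\dim E(X,r)\ge t$ almost surely.

**Step 1: counting visits.** Since $s<R$, there is an event $G'$ of positive probability on which $N_s(\rho)\le C\rho^{-\varepsilon}$ for all $0<\rho\le1$. If $\operatorname{diam}B\le\rho\le1$ and $H$ is a set of $L$ consecutive integers, then
$$\#\{j\in H:\theta^j\omega\in G',\ X_j\in B\}\le C\rho^{-\varepsilon}(1+L\rho^s).\tag{2}$$
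To see this, split $H$ into at most $1+L\rho^s$ blocks of at most $\lceil\rho^{-s}\rceil$ consecutive integers. In each block, apply the bound on $N_s$ at the first index that is counted.

Put $\nu'(B)=\mathbb P(G'\cap\{X_0\in B\})$. Taking expectations in (2), dividing by $L$ and letting $L\to\infty$ gives $\nu'(B)\le C\rho^{s-\varepsilon}$. Hence $t<\underline d_{\nu'}\le d$ holds $\nu'$-almost everywhere.

We can therefore choose $u>t$ and a Borel set $F$, with $\operatorname{diam}F\le1$ and $\nu'(F)>0$, such that for $y\in F$ we have $\underline d_{\nu'}(y)<u+\varepsilon$ and $\nu'(B(y,\rho))\le C\rho^u$ for all $\rho>0$. Put $\nu=\nu'|_F$. Then
$$\nu(B(y,\rho))\le C\rho^u\qquad(y\in\mathbb R^d,\ \rho>0).\tag{3}$$

**Step 2: choosing scales.** Let $\mathcal K=\{k\ge1:r_{\lceil2^{ks}\rceil}\ge2^{-k}\}$. This set is infinite, since otherwise monotonicity would give $r_n=O(n^{-1/s})$ and $s(r)\le s$. In case (ii), $\mathcal K$ contains all large integers.

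We have $\nu\le\nu'\le\mu$. By the Besicovitch differentiation theorem, these three measures have the same lower and upper local dimensions $\nu$-almost everywhere. So in either case (i) or (ii), for $\nu$-almost every $y$ there are infinitely many $k\in\mathcal K$ with
$$\nu(B(y,2^{-k}))\ge2^{-k(u+\varepsilon)}.\tag{4}$$
Remove a null set from $F$ so that this holds for all $y\in F$, and put $G=G'\cap\{X_0\in F\}$.

Fix $i\ge1$. For $y\in F$, let $k(y)$ be the least $k\in\mathcal K$ with $k\ge i$ that satisfies (4). Define
$$\rho(y)=2^{-k(y)},\qquad L(y)=\lceil\rho(y)^{-s}\rceil,\qquad\kappa_y=\frac{\nu|_{B(y,\rho(y))}}{\nu(B(y,\rho(y)))}.$$
Off $F$, put $\rho=L=1$ and $\kappa_y=0$. Write $\xi_n=1_G\circ\theta^n$, $\rho_n=\rho(X_n)$ and $L_n=L(X_n)$. For fixed $N\ge1$, consider the random measure
$$\nu_i=\sum_{n\ge N}\xi_n\frac{1[n\le L_n]}{L_n}\,\kappa_{X_n}.$$
By stationarity its expected mass is at most $1$, and clearly $\nu_i\ll\nu$. It is carried by $U_N$, because $r_n\ge r_{L_n}\ge\rho_n$ for every nonzero term.

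**Step 3: the expected energy is bounded independently of $i$.** By (3), (4) and $u>t$, for $z\in F$ and any $v\in\mathbb R^d$,
$$\int|v-v'|^{-t}d\kappa_z(v')\le\rho(z)^{-t}+\rho(z)^{-u-\varepsilon}\int_{B(v,\rho(z))}|v-v'|^{-t}d\nu(v')\le C\rho(z)^{-t-\varepsilon}.$$
Consequently, for $y,z\in F$ with $\rho(y)\le\rho(z)$,
$$I_t(\kappa_y,\kappa_z)\le C\max\{|y-z|,\rho(y)\}^{-t-\varepsilon}.$$
When $|y-z|<4\rho(z)$, this follows from the preceding bound. Otherwise the two balls are at distance at least $|y-z|/2$, and it is immediate.

Put
$$Q_{m,n}=\xi_m\xi_n\,1[\rho_m\le\rho_n]\,\max\{|X_m-X_n|,\rho_m\}^{-t-\varepsilon}.$$
We use symmetry, then shift the $(m,n)$ term by $\theta^{-m}$ and set $j=n-m$:
$$\mathbb E I_t(\nu_i)\le C\,\mathbb E\sum_{m,n\ge1}Q_{m,n}\frac{1[m\le L_m]}{L_m}\frac{1[n\le L_n]}{L_n}
=C\,\mathbb E\,\frac1{L_0}\sum_{j\in\mathbb Z}Q_{0,j}\sum_{m=1}^{L_0}\frac{1[1\le m+j\le L_j]}{L_j}.$$
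The innermost sum is at most $1$. If $Q_{0,j}\ne0$, then $L_j\le L_0$, so that sum vanishes unless $|j|<L_0$.

On $G$, write $\rho_0=2^{-k}$, so that $L_0\ge2^{ks}$. Splitting the distances dyadically and applying (2) gives
$$\frac1{L_0}\sum_{|j|<L_0}Q_{0,j}\le\frac C{L_0}\sum_{l=0}^k2^{l(t+\varepsilon)}\,2^{l\varepsilon}(1+L_02^{-ls})\le C\sum_{l\ge0}2^{l(t+2\varepsilon-s)}<\infty.$$
Thus $\sup_i\mathbb EI_t(\nu_i)<\infty$.

**Step 4: convergence.** Let $f$ be continuous on $\operatorname{supp}\nu$, and let $g\in L^\infty(\mathbb P)$. By stationarity,
$$\mathbb E[g\,\nu_i(f)]=\mathbb E\Big[1_G\,\kappa_{X_0}(f)\,\frac1{L_0}\sum_{n=N}^{L_0}g\circ\theta^{-n}\Big].$$
As $i\to\infty$, we have $L_0\to\infty$ and $\kappa_{X_0}(f)\to f(X_0)$ on $G$. By Birkhoff's theorem for $\theta^{-1}$ and dominated convergence, the right side tends to $\nu(f)\,\mathbb Eg$. So $\nu_i(f)$ converges to the constant $\nu(f)$ weakly in $L^1(\mathbb P)$.

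Let $f_1=1,f_2,\dots$ be dense in $C(\operatorname{supp}\nu)$. By Mazur's theorem in $L^1(\mathbb P)^j$, there is a finite convex combination $\tilde\nu_j$ of the measures $\nu_i$, with deterministic coefficients, such that
$$\mathbb E|\tilde\nu_j(f_l)-\nu(f_l)|\le2^{-j}\qquad(l\le j).$$
Hence $\tilde\nu_j\to\nu$ weakly, almost surely.

The Riesz kernel is positive definite for $0<t<d$, so $I_t$ is convex and $\sup_j\mathbb EI_t(\tilde\nu_j)<\infty$. By Fatou's lemma, almost surely some subsequence of $(\tilde\nu_j)$ has bounded energy. This holds for every $N$, and Lemma 1 completes the proof. ∎

**Proof of Corollary A′.** (a) Under these hypotheses, Hofbauer [Ho] and Saussol, Troubetzkoy and Vaienti [STV, Theorem 3] prove that for almost every $x$,
$$\lim_{\rho\to0}\frac{\log\tau_\rho(x)}{\log(1/\rho)}=\lim_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log\rho}=\frac{h_\mu}{\int\log|T'|\,d\mu}.$$
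Apply (1) and case (i) of Theorem A.

(b) We show that $R\ge\overline{\dim}\,\mu$. Let $0<s<\overline{\dim}\,\mu$. For each $k$, take a family of balls of radius $C2^{-k}$, with overlap bounded independently of $k$, such that each closed Euclidean ball of radius $2^{-k}$ lies in one of them. Let $\mathcal B_k$ consist of the members with $\mu(B)\le2^{-ks}$, and put
$$V_k(x)=\sum_{B\in\mathcal B_k}\ \sum_{0\le n\le2^{(k+1)s}}1_B(x)1_B(T^nx).$$
The hypothesis gives $\int V_k\,d\mu=O(2^{\varepsilon k})$ for every $\varepsilon>0$. By Markov's inequality and Borel–Cantelli, almost surely $V_k=O(2^{\varepsilon k})$ for every $\varepsilon>0$.

The set $\{\underline d_\mu>s\}$ has positive measure. On it, for all large $k$, we have $N_s(\rho)\le V_k$ whenever $2^{-k-1}<\rho\le2^{-k}$. Hence $R\ge s$. ∎

## 3. Proof of Theorem B

Write $s=s(r)$. By (G1), $\phi$ and $\log|T'|$ are bounded on $\bigcup\mathcal Z_1$. By (G1) and (G2), for a Borel set $A$ and an interval $I$ contained in $Z\in\mathcal Z_n$,
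$$\mu(A)\asymp w(Z)\mu(T^nA),\qquad |I|\asymp\ell(Z)|T^nI|.\tag{5}$$
So images of null intervals are null, and (G3) shows that $\mu$ has full support. Invariance gives $\mu(Z)\le\mu(T^nZ)$, and hence
$$w(Z)\le C\quad\text{for all cylinders }Z.\tag{6}$$

The sums defining $P(q,t)$ are submultiplicative, so the limit exists. The function $P$ is Lipschitz, and it decreases in $t$ at rate at least $\log\lambda$. By (5), $P(q,0)\ge0$ for $q\in[0,1]$, and $P(0,1)\ge0$. Thus $\beta$ is well defined, continuous and nonnegative, with $\beta(0)\ge1$. In particular $\Delta>0$.

### 3.1. The upper bound

Fix $q\in[0,1]$, $t>\beta(q)$ and $s'>s$. Then $\#\Lambda_k\le C2^{ks'}$.

Let $\mathcal S_k$ be the family of cylinders with $\ell(Z)\le2^{-k}$ whose parent, of order one less, has $\ell>2^{-k}$. They cover all but finitely many points, and satisfy $|Z|\le\ell(Z)\asymp2^{-k}$. The sum of $w^q\ell^t$ over all cylinders is finite, so $\sum_{Z\in\mathcal S_k}w(Z)^q\le C2^{kt}$.

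Let $H_k(x)$ be the number of $Z\in\mathcal S_k$ that contain some $T^nx$ with $n\in\Lambda_k$. Then
$$\int H_k\,d\mu\le\sum_{Z\in\mathcal S_k}\min\{1,\#\Lambda_k\,\mu(Z)\}\le(\#\Lambda_k)^q\sum_{Z\in\mathcal S_k}\mu(Z)^q\le C2^{k(qs'+t)}.$$
For almost every $x$, the balls $B(T^nx,r_n)$ with $n\in\Lambda_k$ are covered by $H_k(x)$ intervals of length $5\cdot2^{-k}$. For $a>qs'+t$, almost surely $\sum_kH_k2^{-ka}<\infty$. Hence $\dim E(x,r)\le\Delta$.

### 3.2. Inverse branches

We use the standard principle, familiar from Hofbauer's work, that expansion outweighs cutting at discontinuities. Let $\delta_m$ be the least length of a cylinder of order $m$. An interval shorter than $\delta_m$ meets at most two such cylinders.

Given a compact interval $J$, a *branch of order $n$* is a map $g=(T^n|_Z)^{-1}|_J$, where $Z\in\mathcal Z_n$ and $T^nZ\supset J$. We put $w(g)=w(Z)$ and $\ell(g)=\ell(Z)$.

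**Lemma 2.** *There is a nondegenerate compact interval $J$ with the following property. For each $\varepsilon>0$ there is $c>0$ such that every nonempty open interval $I\subset[0,1]$ contains the image of a branch $g$ with $|g(J)|\ge c|I|^{1+\varepsilon}$.*

*Proof.* Choose $m$ with $\lambda^m/2\ge2^{1/\varepsilon}$, and put $\delta(\varepsilon)=\delta_m$ and $I_0=I$. As long as $|T^{jm}I_j|<\delta_m$, the interval $I_j$ meets at most two cylinders of order $(j+1)m$. Let $I_{j+1}$ be the longer intersection. Then $|I_j|\ge2^{-j}|I|$ and
$$1\ge|T^{jm}I_j|\ge(\lambda^m/2)^j|I|\ge2^{j/\varepsilon}|I|.$$
So the process stops. It produces an open interval $I'\subset I$, contained in a cylinder of some order $n$, with
$$|I'|\ge|I|^{1+\varepsilon},\qquad|T^nI'|\ge\delta(\varepsilon).\tag{7}$$

Choose a finite family $\mathcal V_\varepsilon$ of nonempty open intervals such that every subinterval of $[0,1]$ of length at least $\delta(\varepsilon)$ contains one of them. By (G3), there is a point which, for each $V\in\mathcal V_1$, lies in an open interval $T^n(V\cap Z)$ with $n\ge0$ and $Z\in\mathcal Z_n$. Let $J$ be a compact neighbourhood of this point contained in all these finitely many intervals.

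Then each $V\in\mathcal V_1$ contains the image of a branch. By (7) with $\varepsilon=1$, so does every nonempty open interval.

For general $\varepsilon$, choose one branch image inside each member of $\mathcal V_\varepsilon$. One of these finitely many images lies in $T^nI'$. Its pullback to $I'$ has length at least $c|I'|$, by (5). ∎

Fix this $J$. By (5), every branch satisfies $|g(J)|\asymp\ell(g)$ and $\mu(g(J))\asymp w(g)$.

A *loop* is a branch of positive order with $g(J)\subset J$. Distinct loops of the same order have disjoint compact images. If $g$ is a branch and $v$ is a loop, then $g\circ v$ is a branch, and
$$w(g\circ v)\asymp w(g)w(v),\qquad\ell(g\circ v)\asymp\ell(g)\ell(v).\tag{8}$$

**Lemma 3.** *If $q\in[0,1]$ and $0<t<\beta(q)$, then $\sum_{g\ \mathrm{loop}}w(g)^q\ell(g)^t=\infty$.*

*Proof.* Write $W=w^q\ell^t$, and choose $m$ with $2\lambda^{-mt}<1$. Consider the tree of cylinders of orders $0,m,2m,\dots$. The sum of $W$ over this tree diverges, since $P(q,t)>0$.

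Call a cylinder $Z$ of order $n$ in the tree *long* if $|T^nZ|\ge\delta_m$. The root is long, and a cylinder that is not long has at most two children. Assign each cylinder to its last long ancestor, which may be itself.

A long cylinder $Z$ is assigned at most $2^j\#\mathcal Z_m$ cylinders lying $j$ levels below it. By (6), each of them has weight at most $C\lambda^{-jmt}W(Z)$. Their total weight over all $j$ is thus at most $CW(Z)$. Therefore the sum of $W$ over long cylinders diverges.

By (G3), finitely many open intervals $V_i=T^{n_i}(Z_i\cap\operatorname{int}J)$, with $Z_i\in\mathcal Z_{n_i}$, cover all but finitely many points. Let $b_i\colon V_i\to J$ be the corresponding inverse maps. Discard the cylinders that contain an endpoint of some $V_i$. There are boundedly many of each order, so by (6) their total weight is at most $C\sum_n\lambda^{-nt}<\infty$.

Each remaining long cylinder $Z$, of order $n>0$, lies in some $V_i$. By Lemma 2, there is a branch $a$ with $a(J)\subset T^nZ$ and $|a(J)|$ bounded below, so its order is bounded. Then $b_i\circ(T^n|_Z)^{-1}\circ a$ is a loop whose weight is comparable to $W(Z)$.

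Each loop arises boundedly many times, because the itinerary of $Z$ is obtained from that of the loop by deleting a prefix and a suffix of bounded length. ∎

### 3.3. Selecting a family of loops

Call $(u,f)$ *admissible* if there are numbers $\rho_i\to0$ and nonempty families $\mathcal A_i$, each consisting of loops of a single order, such that uniformly for $g\in\mathcal A_i$,
$$\#\mathcal A_i=\rho_i^{-f+o(1)},\qquad\ell(g)=\rho_i^{1+o(1)},\qquad w(g)=\rho_i^{u+o(1)}.$$

**Lemma 4.** *There is an admissible pair with $0<f\le\min\{1,u\}$ and $f\min\{1,s/u\}\ge\Delta$.*

*Proof.* Let $\mathcal C$ be the set of admissible pairs. Disjointness of the images gives $0\le f\le\min\{1,u\}$, and boundedness of $\phi$ gives $u\le C$. A diagonal argument shows that $\mathcal C$ is closed.

The set $\mathcal C$ is also convex. Take data $(\rho_i,\mathcal A_i)$ and $(\tilde\rho_i,\tilde{\mathcal A}_i)$ for two pairs, and let $0<\vartheta<1$. Choose positive integers $a_i,b_i$ with
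$$\frac{a_i\log\rho_i}{a_i\log\rho_i+b_i\log\tilde\rho_i}\to\vartheta.$$
Form all compositions of $a_i$ loops from $\mathcal A_i$ followed by $b_i$ loops from $\tilde{\mathcal A}_i$. These are distinct loops of one order. The error from (8) is at most $C^{a_i+b_i}=(\rho_i^{a_i}\tilde\rho_i^{\,b_i})^{o(1)}$. So these families realize the convex combination with weights $\vartheta$ and $1-\vartheta$.

Now let $q\in[0,1]$ and $0<t<\beta(q)$. Sort the loops into classes according to their order and the integers $k=\lfloor-\log_2\ell(g)\rfloor$ and $j=\lfloor-\log_2w(g)\rfloor$. For given $k$, both the order and $|j|$ are $O(k)$, so there are $O(k^2)$ classes.

By Lemma 3, for infinitely many $k$ some class $\mathcal A$ satisfies $\#\mathcal A\cdot2^{-qj-tk}\ge k^{-4}$. Passing to a subsequence gives a pair in $\mathcal C$ with $f-qu\ge t$. Taking $q=0$ shows that $\mathcal C\ne\emptyset$.

Let $\widehat{\mathcal C}=\{(\vartheta u,\vartheta f):(u,f)\in\mathcal C,\ 0\le\vartheta\le1\}$. This set is compact and convex. We have $\max_{\widehat{\mathcal C}}(f-qu)\ge\beta(q)$ for every $q\in[0,1]$, the origin covering the case $\beta(q)=0$. The minimax theorem gives
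$$\Delta\le\min_{0\le q\le1}\max_{\widehat{\mathcal C}}\big(f+q(s-u)\big)=\max_{\widehat{\mathcal C}}\big(f-(u-s)_+\big).$$
So $\Delta\le\vartheta f-(\vartheta u-s)_+$ for some $(u,f)\in\mathcal C$ and $\vartheta\in[0,1]$. Since $\Delta>0$, we have $0<f\le u$. Therefore
$$\Delta\le\vartheta f-\frac fu(\vartheta u-s)_+=f\min\{\vartheta,s/u\}\le f\min\{1,s/u\}.\qquad∎$$

Fix this pair, and fix $0<t<\Delta$. Choose $0<f'<f$, $u''>u'>u$ and $\gamma\in(0,1]$ such that
$$\gamma u''<s,\qquad t<\gamma f'.$$
Choose $\varepsilon\in(0,1)$ with $(f-\varepsilon)/(1+\varepsilon)>f'$ and $(u+\varepsilon)/(1-\varepsilon)<u'$.

Fix $i$ so large that $\#\mathcal A_i\ge\rho_i^{-f+\varepsilon}$ and every composition $v$ of $j\ge1$ loops from $\mathcal A_i$ satisfies
$$\rho_i^{j(1+\varepsilon)}\le|v'|\le\rho_i^{j(1-\varepsilon)},\qquad w(v)\ge\rho_i^{j(u+\varepsilon)}.$$
Let $K\subset J$ be the attractor of the system $\mathcal A_i$. Let $\sigma$ be the probability measure on $K$ that gives mass $(\#\mathcal A_i)^{-j}$ to each interval $v(J)$ of level $j$. Distinct intervals of level $j$ are at distance at least $c\rho_i^{j(1+\varepsilon)}$, so
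$$\sigma(V)\le C|V|^{f'}\quad\text{for all intervals }V.\tag{9}$$

### 3.4. Covering by enlarged balls

**Lemma 5.** *Let $g$ be a branch and $y\in g(K)$. For $\mu$-almost every $x$, we have $|T^nx-y|<r_n^\gamma$ infinitely often.*

*Proof.* Since $\gamma u''<s$, there are infinitely many $N$ with $r_N^\gamma\ge N^{-1/u''}$. For such an $N$, let $j$ be least with $\rho_i^{j(1-\varepsilon)}<N^{-1/u''}$. Choose $v$ of level $j$ with $y\in A:=g(v(J))$. Then
$$A\subset B(y,r_N^\gamma),\qquad\mu(A)\ge c_gN^{-u'/u''},$$
and the order $k$ of $g\circ v$ is $O(\log N)$. For $n\ge k$, (5) and invariance give
$$\mu(A\cap T^{-n}A)\le Cw(g\circ v)\,\mu(T^{-(n-k)}A)\le C\mu(A)^2.$$
So $S=\sum_{N/2<n\le N}1_A\circ T^n$ satisfies
$$\mathbb ES^2\le(2k+1)\mathbb ES+C(\mathbb ES)^2.$$
Since $\mathbb ES/\log N\to\infty$, the Cauchy–Schwarz inequality gives $\mu(S>0)\ge c>0$ for all large such $N$.

The set of $x$ in the statement therefore has positive measure. It is mapped into itself by $T$, because $r$ is non-increasing. By ergodicity it has full measure. ∎

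There are countably many branches. So by Fubini's theorem, almost every $x$ has the following property: for every branch $g$, the measure $\sigma_g=g_*\sigma$ is carried by $\limsup B_n^*$, where $B_n^*=B(T^nx,r_n^\gamma)$. Fix such an $x$, and write $B_n=B(T^nx,r_n)$.

### 3.5. Shrinking the balls

This step is a mass transference argument in the spirit of [BV, BS]. We claim that there is $c>0$ such that
$$\mathcal H^t_\infty(U_N\cap I)\ge c|I|\quad\text{for all }N\text{ and all open intervals }I\subset[0,1],\tag{10}$$
where $\mathcal H^t_\infty$ denotes Hausdorff content.

Since $t<1$, Lemma 2 gives a branch $g$ with $g(J)\subset I$ such that $D=|g(J)|$ satisfies $D^t\ge c|I|$. By (9) and bounded distortion, for all intervals $V$,
$$\sigma_g(V)\le C\min\{1,(|V|/D)^{f'}\}\le C(|V|/D)^t.$$
Choose $N'\ge N$ so that for all $n\ge N'$,
$$r_n\le1,\qquad r_n^{\gamma f'-t}\le D^{f'},\qquad2r_n^\gamma<\operatorname{dist}(g(J),\mathbb R\setminus I).$$
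For these $n$, we have $B_n\subset B_n^*$ and $\sigma_g(B_n^*)\le Cr_n^t$.

Finitely many of the intervals $B_n^*$ with $n\ge N'$ that meet $g(J)$ cover half the mass of $\sigma_g$. A minimal subfamily with the same union splits into two families of disjoint intervals. So there is a finite set $\Lambda$ of indices $n\ge N'$ such that the $B_n^*$, $n\in\Lambda$, are disjoint, lie in $I$, and have total $\sigma_g$-mass at least $1/4$. Put
$$\zeta=\sum_{n\in\Lambda}\sigma_g(B_n^*)\,\frac{\operatorname{Leb}|_{B_n}}{2r_n}.$$
This measure is carried by $U_N\cap I$ and has mass at least $1/4$.

Let $V$ be an interval, and consider the $n\in\Lambda$ for which $B_n^*$ meets $V$.

* If $r_n^\gamma\le|V|$, then $B_n^*$ lies in the concentric interval $5V$. Together these indices contribute at most $\sigma_g(5V)\le C(|V|/D)^t$ to $\zeta(V)$.
* There are at most two other indices. Each contributes at most $Cr_n^t\min\{1,|V|/r_n\}\le C|V|^t$.

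Thus $\zeta(V)\le C(|V|/D)^t$, with $C$ independent of $I$ and $N$. The mass distribution principle gives (10).

### 3.6. Large intersections

Let $\mathcal M^a_\infty$ be the content defined using covers by dyadic intervals. We use two facts from [F]. A $G_\delta$ set $F\subset\mathbb R$ belongs to the class of index $t$ if and only if $\mathcal M^a_\infty(F\cap Q)=|Q|^a$ for all dyadic intervals $Q$ and all $0<a<t$. This class is closed under countable intersections.

Put $U=U_N\cup(\mathbb R\setminus[0,1])$. We deduce the criterion for $U$ from (10); a self-improvement of this kind appears in [He]. Fix $0<a<t$ and a dyadic interval $Q$. Let $\{Q_l\}$ be a cover of $U\cap Q$ by disjoint dyadic subintervals of $Q$. Choose a dyadic length $\delta\le\min\{1,|Q|\}$ with $c\delta^{a-t}\ge|Q|^{a-1}$, where $c\le1$ is as in (10).

Each $Q_l$ with $|Q_l|\ge\delta$ satisfies $|Q_l|^a\ge|Q|^{a-1}|Q_l|$. The rest of $Q$ is a union of dyadic intervals $Q'$ of length $\delta$. For each of these, (10), which is trivial for $U$ outside $[0,1]$, gives
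$$\sum_{Q_l\subset Q'}|Q_l|^a\ge\delta^{a-t}\sum_{Q_l\subset Q'}|Q_l|^t\ge c\delta^{a-t}|Q'|\ge|Q|^{a-1}|Q'|.$$
Summing, we get $\sum_l|Q_l|^a\ge|Q|^a$.

Intersecting over $N$ shows that $E(x,r)\in\mathcal G^t$ almost surely. Letting $t\uparrow\Delta$ along a sequence gives $E(x,r)\in\mathcal G^\Delta$. The criterion with $Q=[0,1)$ then gives $\dim E(x,r)\ge\Delta$. Together with §3.1, this proves Theorem B. ∎

## 4. Proof of Theorem C

Let $F^\rho$ denote the open $\rho$-neighbourhood of $F\subset[0,1]^d$. For $\eta>0$, call $F$ *$\eta$-thin* if
$$\sum_nr_n^\eta\,\mu(F^{r_n})<\infty.$$
Subsets and closures of $\eta$-thin sets are $\eta$-thin. Call $F$ *$\eta$-small* if it is a countable union of $\eta$-thin sets.

These series underlie the hitting operators that [JMS] use for independent centres. We combine them with the method of Baire category and random test sets, as in [KPX].

All random sequences in this section have marginals $\mu$. We say that $X$ has property $(H_\eta)$ if, for every set $F$ that is not $\eta$-thin, almost surely $X_n\in F^{r_n}$ infinitely often.

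We use two known results.

* **Solecki's theorem** [S, Theorem 1]. Let $\mathcal I$ be a family of closed subsets of a Polish space. If an analytic set cannot be covered by countably many members of $\mathcal I$, then it contains a $G_\delta$ set that cannot be so covered.
* **Fractal percolation** ([Ha]; see [MP, §9.1]). For $0<t<d$, let $\Gamma_t\subset[0,1]^d$ be the limit set of dyadic percolation with retention probability $2^{-t}$. Let $F\subset[0,1]^d$ be analytic. If $\dim F<t$, then $F\cap\Gamma_t=\emptyset$ almost surely. If $\dim F>t+\eta$, then $\dim(F\cap\Gamma_t)>\eta$ with positive probability.

The first percolation assertion is a covering estimate valid for any set. The second reduces to the compact case, since an analytic set contains compact subsets of nearly full dimension.

The events below say that a section of an analytic set is nonempty, or has dimension greater than a given number. Such events are analytic (use Frostman's lemma for the latter), so Fubini's theorem applies to them.

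**Lemma 6.** *(a) If $F$ is $\eta$-small, then $\dim(F\cap E(X,r))\le\eta$ almost surely.*

*(b) If $F$ is analytic and not $\eta$-small, and $X$ has $(H_\eta)$, then $F\cap E(X,r)\ne\emptyset$ almost surely.*

*Proof.* (a) We may assume that $F$ is $\eta$-thin. Then $\sum_nr_n^\eta1[X_n\in F^{r_n}]$ has finite expectation. The balls counted in this sum cover each point of $F\cap E(X,r)$ infinitely often, which gives the bound.

(b) By Solecki's theorem, $F$ contains a $G_\delta$ set $G$ that is not $\eta$-small. Fix a countable base of open sets. Let $O$ be the union of the basic sets $V$ for which $G\cap V$ is $\eta$-small. Then $G\cap O$ is $\eta$-small, so $K=G\setminus O$ is a nonempty $G_\delta$ set.

If a basic set $V$ meets $K$, then $K\cap V$ is not $\eta$-thin. Otherwise $G\cap V$ would be $\eta$-small, and $V$ would lie in $O$.

By $(H_\eta)$, almost surely every $U_N$ meets every such set $K\cap V$. So each $U_N\cap K$ is open and dense in the Polish space $K$. Baire's theorem gives $K\cap E(X,r)\ne\emptyset$. ∎

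**Lemma 7.** *Suppose that $X$ has $(H_\eta)$, and let $X'$ be any random sequence with marginals $\mu$. Then*
$$\operatorname{ess\,inf}\,\dim(A\cap E(X,r))\ \ge\ \operatorname{ess\,sup}\,\dim(A\cap E(X',r))-\eta.$$

*Proof.* Let $t>0$ be such that $\dim(A\cap E(X',r))>t+\eta$ with positive probability. Take $\Gamma_t$ independent of the sequences. Then, with positive probability,
$$\dim(A\cap\Gamma_t\cap E(X',r))>\eta.$$
By Fubini's theorem and Lemma 6(a), there is a measurable set of realizations of $\Gamma_t$, of positive probability, for which $A\cap\Gamma_t$ is not $\eta$-small.

For each such realization, Lemma 6(b) shows that $A\cap\Gamma_t\cap E(X,r)\neq\emptyset$ almost surely. By Fubini's theorem again, for almost every realization of $X$, the set $A\cap E(X,r)$ meets $\Gamma_t$ with positive probability. Its dimension is therefore at least $t$. ∎

The independent sequence $Y$ has $(H_\eta)$ for all $\eta>0$, by the second Borel–Cantelli lemma. Lemma 7 applied to the pair $(Y,Y)$ shows that $D(A)$ is well defined. Applied to the pair $(Y,X)$, it proves Theorem C(a).

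For (b) and (c), we apply Lemma 7 to the pair $(X,Y)$. It remains to verify $(H_\eta)$, for all $\eta>1/b$ in (b) and for all $\eta>0$ in (c).

Let $F$ be a set that is not $\eta$-thin. In each case we choose functions $0\le f_n\le1_{F^{r_n}}$ with $\sum_nr_n^\eta\int f_n\,d\mu=\infty$. Put
$$W_k=\sum_{n\in\Lambda_k}f_n(X_n),\qquad m_k=\mathbb EW_k.$$
Then $\sum_k2^{-k\eta}m_k=\infty$, so
$$m_k\ge2^{k\eta}/k^2\quad\text{for infinitely many }k.\tag{11}$$
It suffices to show that $\operatorname{Var}W_k=o(m_k^2)$ along these $k$. Chebyshev's inequality then gives $\mathbb P(W_k>0)\to1$ along them, so almost surely $W_k>0$ infinitely often.

*Case (b).* Take $f_n=1_{F^{r_n}}$. The components of $F^{r_n}$ have length at least $2r_n$, so $\operatorname{var}f_n\le C2^k$ for $n\in\Lambda_k$. For $n<n'$ in $\Lambda_k$, it follows that
$$\operatorname{Cov}(f_n(X_n),f_{n'}(X_{n'}))\le\min\{1,C2^k(n'-n)^{-b}\}\int f_{n'}\,d\mu.$$
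Summing gives $\operatorname{Var}W_k\le C2^{k/b}m_k$. This is $o(m_k^2)$ along (11), since $\eta>1/b$.

*Case (c).* Take
$$f_n(y)=\min\big\{1,\ (2-2\operatorname{dist}(y,F)/r_n)_+\big\}.$$
Then $1_{F^{r_n/2}}\le f_n\le1_{F^{r_n}}$, and $\|f_n\|_{\rm Lip}\le C2^k$ for $n\in\Lambda_k$. The terms $r_n^\eta\mu(F^{r_n})$ are non-increasing and have infinite sum, so
$$\sum_nr_n^\eta\int f_n\,d\mu\ge\sum_nr_{Mn}^\eta\,\mu(F^{r_{Mn}})=\infty.$$
The assumption on $r$ also gives $\#\Lambda_k\le CM^k$.

Put $L=\lceil2^{k\eta/2}\rceil$. Use $f_n\le1$ for time lags up to $L$, and the decay hypothesis for larger lags. This gives
$$\operatorname{Var}W_k\le(2L+1)m_k+C_b(4M)^kL^{1-b}.$$
For $b$ large enough, the last term is bounded in $k$. So $\operatorname{Var}W_k=o(m_k^2)$ along (11), and Theorem C is proved. ∎
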